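\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\FPC}{\mathsf{FPC}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\oG}{\overline G}

\title{Ordered generators and the limits of Group Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

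\begin{document}
\maketitle

\begin{abstract}
We study which subgroups of a definable permutation group can be described in fixed-point logic with counting ($\FPC$) and in Group Order Logic ($\FP+\ord$). Dahan showed that $\FPC$ defines the automorphism group of a coloured graph when the automorphisms of each colour class lie in a group of polynomial order given by ordered generators. We first show that the colouring and the bound on the order are unnecessary: ordered generators for any group containing the automorphism group suffice. Likewise, accessible subgroups of a group with ordered generators are definable in $\FPC$, whether or not the group is abelian.
We then show that, without the ordering, $\FP+\ord$ cannot even define the order of an accessible subgroup. Our construction proves that $\FP+\ord$ does not capture polynomial time, already on graphs whose colour classes grow arbitrarily slowly.
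\end{abstract}

\section{Introduction}

Whether some logic captures polynomial time ($\P$) on unordered structures is the main open question of descriptive complexity. Fixed-point logic with counting ($\FPC$) does not~\cite{CFI}, and neither does its extension $\FP+\rk$ by a rank operator~\cite{Lichter}. Recent preprints rule out Choiceless Polynomial Time~\cite{CPT} and its extension by witnessed symmetric choice and rank~\cite{WSC}.

Group Order Logic ($\FP+\ord$), introduced by Dahan~\cite{Dahan25}, has an operator returning the order of the group generated by a definable set of permutations. It can be evaluated in polynomial time and is strictly stronger than $\FP+\rk$. Dahan expected that it does not capture $\P$, and left the question open.

In~\cite{Dahan26}, Dahan studied the passage from a group to an \emph{accessible} subgroup, on which group-theoretic isomorphism tests rely. Such a subgroup need not have a small invariant generating set. However, if the base group has definable \emph{ordered} generators, then $\FP+\ord$ defines generators for the subgroup, and $\FPC$ does so when the base group is abelian~\cite[Theorems 3.3, 4.2 and 4.10]{Dahan26}. The main theorem of that article~\cite[Theorem 5.9]{Dahan26} concerns coloured graphs $\fA$ in which each colour class $A_i$ comes with ordered generators for a group $\Gamma_i\ge\Aut(\fA_i)$ of order less than $|A|^k$. It states that $\FPC$ defines generators for $\Aut(\fA)$. In this article we determine which of these hypotheses are needed.

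\paragraph*{Contributions}
First, the ordering suffices on its own (Theorem~\ref{thm:ordered}). Given ordered generators for any $G\le\Sym(A)$, $\FPC$ defines ordered generators for $G\cap\Aut(\fA)$. No colouring and no bound on $|G|$ is required. The same method removes the $\ord$ operator from the result on accessible subgroups, for all base groups.

Second, without the ordering, even the order of the subgroup is undefinable. The obstruction in~\cite{Dahan26} concerns generating sets only, so one could hope to avoid it by representing subgroups differently. Our main theorem excludes every representation from which $\FP+\ord$ can recover the order.

\begin{theorem}\label{thm:main}
Let $\psi$ be a formula of $\FP+\ord$ without free domain variables. There are a constant $b$ and arbitrarily large coloured graphs $\fB^+,\fB^-$ on a common vertex set, with colour classes of size at most $b$, such that:
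\begin{itemize}
\item $\psi(\fB^+)=\psi(\fB^-)$;
\item each graph has two connected components, which are isomorphic in $\fB^+$ and not in $\fB^-$;
\item $|\Aut(\fB^+)|=2\,|\Aut(\fB^-)|$.
\end{itemize}
Consequently, $\FP+\ord$ does not capture $\P$.
\end{theorem}

The dependence of $b$ on $\psi$ is necessary. A recent theorem of Zhuk~\cite{Zhuk} readily implies that $\FP+\rk$ canonises graphs with bounded colour classes. Hence, for non-decreasing $g$, the logic $\FP+\ord$ captures $\P$ on graphs with colour classes of size at most $g(|A|)$ if and only if $g$ is bounded (Corollary~\ref{cor:threshold}).

Our graphs build on a construction of Gkantzounis~\cite{Gk}, who separated cohomological $k$-equivalence from isomorphism. From it we take the idea of coupling linear systems over two primes through the sign of a permutation; the mixing of two primes goes back to Berkholz and Grohe~\cite{BG}. The principle that a twist over $\F_q$ is invisible to linear algebra in other characteristics comes from~\cite{GP,DGP}. Our core technical result (Theorem~\ref{thm:twist}) extends that principle to arbitrary permutation groups: such a twist changes the order of a generated group only by a power of $q$.

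\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:ordered} treats ordered generators. Section~\ref{sec:twist} proves the result on twisted groups, with two combinatorial lemmas deferred to the appendix. Section~\ref{sec:graphs} constructs the graphs and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of~\cite{Dahan26}. All structures and groups are finite, and $[m]=\{1,\dots,m\}$. Formulae have domain variables and numerical variables, and $A^T$ is the set of tuples of type $T$. A \emph{coloured graph} is a graph with a total pre-order, whose equivalence classes are the colour classes.

For a formula $\varphi(\vec p,\vec s,\vec t)$ with $\vec s,\vec t$ of type $T$, consider the permutations of $A^T$ whose graph is $\varphi(\fA,\vec a)$ for some value $\vec a$ of $\vec p$. The $\ord$ operator returns, in binary, the order of the group they generate. If $\vec p$ is numerical, these permutations form an \emph{ordered generating set}.

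A logic \emph{witnesses the accessibility} of $\mathbf H$ from $\mathbf G$ if there is a chain $\mathbf G(\fA)=G_0\ge\dots\ge G_l=\mathbf H(\fA)$ of polynomial length and polynomial indices, together with a formula that decides, given $i$ and the graph of $g\in G_i$, whether $g\in G_{i+1}$. On an ordered domain, the Schreier--Sims algorithm computes generators for $G_l$ in polynomial time from generators for $G_0$ and these tests~\cite{FHL}. Generators for the centre of a permutation group are also computable in polynomial time~\cite{Luks}.

For a prime $q$, a \emph{$q'$-group} is a group of order prime to $q$, and $|G|_{q'}$ is the largest divisor of $|G|$ prime to $q$. We write $\Norm_G(S)$ for a normaliser. We use the following facts.
\begin{description}
\item[(F1)] A $q$-group acting on a set of size prime to $q$ has a fixed point.
\item[(F2)] If $S$ is a Sylow subgroup of $M\trianglelefteq G$, then $G=\Norm_G(S)M$ (the Frattini argument).
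\item[(F3)] $\Alt([d])$ is presented by the generators $x_i=(1\ 2\ i)$, $3\le i\le d$, and the relations $x_i^3=(x_ix_j)^2=1$ for $i\ne j$~\cite{CM}. Hence homomorphisms defined on the subgroups $\Alt(Z)$, $|Z|=5$, extend to $\Alt([d])$ if they agree on intersections.
\item[(F4)] A simple section $T$ of $\Sym([n])$ is alternating or has $\log|T|=O(\log^2n)$.
\end{description}
For (F4), choose $H\le\Sym([n])$ minimal with a quotient $H/K\simeq T$. Every maximal subgroup of $H$ contains $K$, and one of them has index at most $n$. So $T$ is primitive of degree at most $n$. By Mar\'oti's theorem~\cite{Maroti}, which depends on the classification of finite simple groups, $T$ is alternating, a Mathieu group, or of order at most $n^{1+\log_2n}$.

\section{Subgroups of permutation groups with ordered generators}\label{sec:ordered}

Ordered generators need not order the domain, but they yield an ordered copy of the group. We obtain it by the usual breadth-first numbering, which is applied to Cayley graphs in~\cite[Lemma 5.6]{Dahan26}. Applying it to orbits avoids any bound on the order of the group.

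\begin{lemma}\label{lem:copy}
Suppose that $\FPC$ defines a set $X$, a subset $U\subseteq X$ and ordered generators $g_1,\dots,g_r$ of $G\le\Sym(X)$. Then it defines, over the numerical domain, a set $X^<$, a subset $U^<$ and permutations $g_i^<$ such that:
\begin{itemize}
\item $g_i\mapsto g_i^<$ extends to an isomorphism $g\mapsto g^<$ from $G$ onto $G^<:=\langle g_1^<,\dots,g_r^<\rangle$;
\item $g$ stabilises $U$ if and only if $g^<$ stabilises $U^<$;
\item a single $\FPC$ formula defines the graph of $g$ from the graph of $g^<$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in X$, run a breadth-first search from $x$, trying the generators in order. This defines in $\FPC$, uniformly in $x$, a numbering $\lambda_x$ of the orbit $Gx$. The \emph{code} of $x$ is the image under $\lambda_x$ of the structure $(Gx,U\cap Gx,g_1,\dots,g_r)$. Let $(X^<,U^<,g_1^<,\dots,g_r^<)$ be the disjoint union of the distinct codes, in lexicographic order.

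Every orbit on $X$ is isomorphic to an orbit on $X^<$, and conversely. So a word in the generators is trivial, or stabilises the distinguished subset, on one side exactly when it does on the other. Finally, $g(x)=\lambda_x^{-1}g^<\lambda_x(x)$, where $g^<$ is evaluated in the code of $x$.
\end{proof}

\begin{theorem}\label{thm:ordered}
Suppose that $\FPC$ defines an ordered generating set for $\mathbf G$ in a class $\mathcal K$.
\begin{enumerate}
\item If $\FPC$ witnesses the accessibility of $\mathbf H$ from $\mathbf G$, then it defines an ordered generating set for $\mathbf H$.
\item If $\mathbf G(\fA)\le\Sym(A)$ for all $\fA\in\mathcal K$, then $\FPC$ defines an ordered generating set for $\mathbf G(\fA)\cap\Aut(\fA)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $G=\mathbf G(\fA)$. For (1), simulate the Schreier--Sims algorithm on $G^<$ by a fixed point, as in the Immerman--Vardi theorem. To answer a membership test on $g^<$, define $g$ by Lemma~\ref{lem:copy} and evaluate the witnessing formula. The output list is pulled back to $G$ in the same way.

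For (2), an automorphism of $\fA$ preserves every relation defined with numerical parameters, so it commutes with each generator of $G$~\cite[Lemma 5.4]{Dahan26}. Hence $G\cap\Aut(\fA)$ lies in the centre $Z$ of $G$. Compute generators for the centre of $G^<$ and pull them back.

Now apply Lemma~\ref{lem:copy} to the action of $Z$ on the disjoint union of $A$ and one set $A^T$ for each relation of $\fA$, where $T$ is the type of that relation. Let $U$ be the union of the relations. Its stabiliser in $Z$ is $G\cap\Aut(\fA)$. Let $Z_j\le Z^<$ consist of the elements that stabilise $U^<$ on each of the first $j$ orbits. A transitive abelian group is regular, so $|Z_{j-1}:Z_j|$ is at most the size of the $j$-th orbit. We run the Schreier--Sims algorithm on this chain and pull back its output.
\end{proof}

Thus $\FPC$ defines ordered generators for $\Aut(\fA)$ if and only if it defines them for some subgroup of $\Sym(A)$ containing $\Aut(\fA)$. Taking $\mathbf G(\fA)=\prod_i\Gamma_i$ gives~\cite[Theorem 5.9]{Dahan26} without the hypothesis $|\Gamma_i|<|A|^k$.

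\section{The order of a twisted permutation group}\label{sec:twist}

We now compare the groups generated on two structures that differ by a twist in the style of~\cite{CFI}. Fix an odd prime $q$ and a constant $\kappa$. Throughout the section, $m$ is sufficiently large in terms of $q$ and $\kappa$ only, and $w:=\lfloor(\log m)^5\rfloor$.

\subsection{Twists and transfers}

\begin{definition}
A \emph{twist} $\tau$ on the set of \emph{sites} $[m]$ consists of:
\begin{itemize}
\item an elementary abelian $q$-group $N$, with subgroups $N_I$ for $I\subseteq[m]$, such that $N_\emptyset=N$ and $N_{I\cup J}=N_I\cap N_J$;
\item for each $I\subsetneq[m]$, a transitive $N$-set $C_I$ with point stabiliser $N_I$;
\item equivariant restriction maps $C_I\to C_J$, $f\mapsto f|_J$, for $J\subseteq I$, compatible with composition.
\end{itemize}
\end{definition}

In the application, $N$ consists of automorphisms and $C_I$ of local isomorphisms. Every $f\in C_J$ extends to any proper subset $I\supseteq J$ of $[m]$, and two extensions differ by an element of $N_J$.

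The group $N$ acts on relations and maps between $N$-sets, and in particular on permutations, by conjugation. We write $n\cdot R$ for these actions. A set $I$ of sites \emph{supports} an object if $N_I$ fixes it. As $N$ is abelian, $I$ then supports every object in the same $N$-orbit.

Let $X$ be an $N$-set whose points have supports of size at most $w$. Choose such a support $I_O$ for the points of each orbit $O$, and put
\[
X^\tau:=\bigsqcup_O\,(C_{I_O}\times O)\big/\big((nf,x)\sim(f,nx)\big).
\]
This is an $N$-set with the same orbit sizes and stabilisers as $X$. Suppose that $I$ supports $x\in O$, that $|I|\le 3m/4$ and that $f\in C_I$. Extend $f$ to $f'\in C_{I\cup I_O}$ and set $f(x):=[f'|_{I_O},x]$. The choice of $f'$ is immaterial, since $N_I$ fixes $x$. This defines an equivariant bijection between the points of $X$ and of $X^\tau$ supported by $I$.

\begin{lemma}\label{lem:transfer}
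For $f\in C_I$ with $|I|\le m/2$, this map extends to a bijection $R\mapsto f(R)$, the \emph{transfer}, between the relations of arity at most $3$ supported by $I$ over such sets and over their twists. It has the following properties.
\begin{description}
\item[(T1)] $(nf)(R)=f(n\cdot R)=n\cdot f(R)$, and $f(R)=f|_J(R)$ if $J\subseteq I$ supports $R$.
\item[(T2)] It preserves cardinalities, and the truth of first-order statements with at most $20$ quantifiers about points and relations supported by $I$.
\item[(T3)] The inverse maps are the transfers of a twist that takes $X^\tau$ back to $X$.
\end{description}
\end{lemma}
\begin{proof}
Given a tuple $\vec y$ over the twisted sets, add supports of its entries to $I$ and extend $f$ to some $f'$ on the resulting set. Put $\vec y$ in $f(R)$ if $f'^{-1}(\vec y)\in R$. Any two choices of $f'$, once extended to a common set of sites, differ by an element of $N_I$, which fixes $R$. So $f(R)$ is well defined, and (T1) follows from the same identities for points.

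The extensions of $f$ form a back-and-forth system in which each move adds at most $w$ sites. They also map $N_I$-orbits of tuples bijectively to $N_I$-orbits. This gives (T2). For (T3), let $n$ act on each $C_I$ as $n^{-1}$.
\end{proof}

We write $R^\tau$ for the transfer of an $N$-invariant relation. By (T2), transfers preserve maps, permutations and composition, and $(X^2)^\tau$ can be identified with $(X^\tau)^2$. By (T1), two transfers can always be computed with a common $f$:
\begin{equation}\label{eq:common}
\text{if } f_1\in C_J,\ f\in C_I \text{ and } J\subseteq I,\text{ then } f_1(R)=f(n\cdot R)\text{ for some }n\in N.
\end{equation}

For an $N$-invariant group $G\le\Sym(X)$, we define the $N$-invariant group
\[
G^\tau:=\big\langle f(g)\ \big|\ g\in G\text{ is supported by }I,\ |I|\le w,\ f\in C_I\big\rangle\le\Sym(X^\tau).
\]

\begin{theorem}\label{thm:twist}
Let $X$ be an $N$-set of size at most $m^\kappa$ whose points have supports of size at most $\kappa$. For every $N$-invariant $G\le\Sym(X)$, the number $|G^\tau|_{q'}$ divides $|G|$.
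\end{theorem}

A relation among permutations with a common small support survives the transfer. We use this to handle $q'$-groups, and then their extensions by products of simple groups. The Frattini argument reduces the general case to these two.

\subsection{Groups of order prime to $q$}

Call an $N$-set \emph{standard} if it has at most $m^{2\kappa}$ points, each with a support of size at most $2\kappa$. In this subsection and the next, $\Omega$ is standard, $P\trianglelefteq K\le\Sym(\Omega)$ are $N$-invariant, and $P$ is a $q'$-group. By (F1), a coset of $P$ fixed by a subgroup of $N$ contains an element fixed by that subgroup.

Suppose that $K/P$ is a direct product of non-abelian simple groups. A factor is \emph{large} if it is $\Alt(\Delta)$ with $|\Delta|\ge\max(7,q)$. The \emph{pieces} of $K/P$ are the factors that are not large, and the subgroups $\Alt(Z)$, $|Z|=5$, of the large factors. Automorphisms of $K/P$ permute the pieces and act on the disjoint union of the sets $\Delta$.

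\begin{lemma}\label{lem:support}
Let $E$ be a piece of $K/P$, or let $E=K/P$ be an irreducible $\F_pN$-module. Then some set of at most $w$ sites supports every element of $E$.
\end{lemma}
\begin{proof}
The centraliser $N_0$ of $E$ in $N$ has index $q^r$ with $r=O(\log^4m)$. Indeed, $N$ acts on an irreducible module through a cyclic group. In the other case, there are polynomially many pieces, and $\log|\Aut(E)|\le(\log_2|E|)^2=O(\log^4m)$ by (F4).

Choose an $N_0$-fixed representative $\pi$ of each coset in $E$. Their common stabiliser is $N_0$. It is the intersection of the stabilisers of the sets $\mathrm{graph}(\pi)\cap O$, where $O$ ranges over the $N$-orbits on $\Omega^2$. Since its index is $q^r$, at most $r$ of these stabilisers already have intersection $N_0$. Each contains some $N_I$ with $|I|\le4\kappa$, and $4\kappa r\le w$.
\end{proof}

In particular, each point of a set $\Delta$ has a support of size at most $w$, because an element centralising $\Alt(Z)$ fixes $Z$ pointwise.

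\begin{lemma}\label{lem:coprime}
We have $|P^\tau|=|P|$. Moreover, $f(\pi)\in P^\tau$ whenever $\pi\in P$ is supported by $I$, $|I|\le m/4$ and $f\in C_I$.
\end{lemma}
\begin{proof}
We show by induction on $|P|$ that the second statement holds, that $|P^\tau|$ divides $|P|$, and that $P$ is generated by elements with supports of size at most $w$.

Let $P_1$ be a maximal $N$-invariant proper normal subgroup of $P$. Then $P/P_1$ is an irreducible $\F_pN$-module, or a product of non-abelian simple groups permuted transitively by $N$, none of them large. By Lemma~\ref{lem:support}, some $N_J$ with $|J|\le w$ centralises $P/P_1$. Let $E$ be the centraliser of $N_J$ in $P$. Then $P=EP_1$, which proves the statement on generation. Fix $f_0\in C_J$.

Let $\pi$, $I$ and $f$ be as in the lemma. The coset $\pi P_1$ is fixed by $N_IN_J$, so it contains an element $e$ supported by both $I$ and $J$. Then $e^{-1}\pi\in P_1$ is supported by $I$, and its transfer lies in $P_1^\tau$ by induction. Also $f(e)\in f_0(E)$ by (T1). Hence $f(\pi)\in f_0(E)P_1^\tau\subseteq P^\tau$.

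By~\eqref{eq:common}, conjugating a generator of $P_1^\tau$ by an element of $f_0(E)$ gives a transfer of an element of $P_1$ over at most $2w$ sites. So $f_0(E)$ normalises $P_1^\tau$, and $P^\tau=f_0(E)P_1^\tau$. As $f_0(E\cap P_1)\le P_1^\tau$, the index $|P^\tau:P_1^\tau|$ divides $|P:P_1|$. This completes the induction.

In particular $P^\tau$ is a $q'$-group. Its twist under (T3) contains generators for $P$, so $|P|$ divides $|P^\tau|$ as well.
\end{proof}

\subsection{Products of simple groups}

Let $\pi$ normalise $P$ and be supported by $I$, with $|I|\le m/8$, and let $f\in C_I$. By~\eqref{eq:common} and Lemma~\ref{lem:coprime}, $f(\pi)$ normalises $P^\tau$, and the coset $f(\pi)P^\tau$ depends only on $f$ and $\pi P$. Thus $f$ induces a homomorphism on the elements of $K/P$ supported by $I$, and (T1) holds for these homomorphisms.

When $K/P$ is a product of non-abelian simple groups, define $K^*\ge P^\tau$ by letting $K^*/P^\tau$ be generated by the transfers of all elements of pieces. By (T1) and Lemma~\ref{lem:support}, it suffices to use transfers over at most $w$ sites. When $K=P$, put $K^*:=P^\tau$.

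\begin{lemma}\label{lem:simple}
$K^*$ is $N$-invariant, and $|K^*|$ divides $|K|$. If $s$ normalises $P$ and $K$ and is supported by $J$, with $|J|\le w$, then $f(s)$ normalises $K^*$ for all $f\in C_J$.
\end{lemma}
\begin{proof}
Invariance follows from (T1). The last statement follows from~\eqref{eq:common}, since $s$ permutes the pieces.

For each $N$-orbit of simple factors, choose one piece in one of them, a set $I$ given for that piece by Lemma~\ref{lem:support}, and $f\in C_I$. Then $N_I$ normalises every factor in the orbit. For such a factor $T$, let $T^*$ be generated by the transfers of its pieces under extensions of $f$. By~\eqref{eq:common}, the groups $T^*$ generate $K^*/P^\tau$. They commute pairwise. Indeed, generators of two of them can be computed with a common element of some $C_{I'}$, after moving one of the two arguments by some $n\in N$. If the factors lie in the same orbit, we can take $n\in N_I$. In either case the arguments remain in different factors.

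It remains to show that $T^*$ is a quotient of $T$. If $T$ is a piece, then $T^*=f(T)$. If $T=\Alt(\Delta)$ is large, put $\Delta^*:=f(\Delta)$, which has $|\Delta|$ elements. A five-element set $Z^*\subseteq\Delta^*$ is the pointwise image of some $Z\subseteq\Delta$ under an extension $f'$ of $f$. This gives a homomorphism $\Alt(Z^*)\simeq\Alt(Z)\to T^*$. Replacing $f'$ by $nf'$, with $n\in N_I$, replaces the pull-back $u\in T$ of a permutation by $n^{-1}\cdot u$, and $(nf')(n^{-1}\cdot u)=f'(u)$. So these homomorphisms are independent of all choices and agree on intersections. By (F3), they extend to a surjection $\Alt(\Delta^*)\to T^*$.
\end{proof}

\subsection{The general case}

We need two further lemmas, proved in the appendix. The first allows us to discard normal $q$-subgroups without enlarging supports. Let $X$ be as in Theorem~\ref{thm:twist}. For an $N$-invariant $Q\le\Sym(X)$, the set $\Omega=X^2/Q$ of orbits on pairs is standard. Let $\Tri\subseteq\Omega^3$ consist of the triples of orbits of $(x,y)$, $(y,z)$ and $(x,z)$, for $x,y,z\in X$.

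\begin{lemma}\label{lem:rigid}
Let $Q\le Q_1\le\Sym(X)$ be $N$-invariant $q$-groups, let $\Omega=X^2/Q$, and let $\rho:\Omega\to X^2/Q_1$ be the projection. The permutations of $\Omega^\tau$ that preserve $\Tri^\tau$ and every fibre of $\rho^\tau$ form a $q$-group. The same holds for $\Omega$, $\Tri$ and $\rho$.
\end{lemma}

The second concerns large factors. A \emph{block} is an integer interval $[jq^e,(j+1)q^e)$ contained in $[0,d)$. Let $W_d$ be the standard Sylow $q$-subgroup of $\Sym([0,d))$, generated by the cyclic shifts of the $q$ maximal proper sub-blocks of each block of size greater than $1$.

\begin{lemma}\label{lem:sort}
Let $N_I$ act on a set $\Delta$ of size $d$, with orbits of size at most $q^e$. Suppose that each point is fixed by some $N_{I\cup J}$ with $|J|\le w$. Call a bijection $\Delta\to[0,d)$ \emph{$r$-stable} if it conjugates the action of $N_{I\cup J}$ into $W_d$ for some $J$ with $|J|\le r$. Then any two $0$-stable bijections are linked by a sequence of $(e+2)w$-stable bijections in which neighbours differ by a transposition of $\Delta$.
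\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
We prove the following statement by induction on $|\oG|$. \emph{Let $Q\trianglelefteq G\le\Sym(X)$ be $N$-invariant, with $Q$ a $q$-group, and let $\oG$ be the group induced by $G$ on $\Omega=X^2/Q$. Then $|\oG^\tau|_{q'}$ divides $|\oG|$.} The theorem is the case $Q=1$.

Let $P$ be the largest normal $q'$-subgroup of $\oG$. If $P=\oG$, we apply Lemma~\ref{lem:coprime}. Otherwise, let $M/P$ be a minimal non-trivial $N$-invariant normal subgroup of $\oG/P$. It is a $q$-group, in which case we put $K:=P$, or a product of non-abelian simple groups of order divisible by $q$, in which case we put $K:=M$. By (F1), $M$ has an $N$-invariant Sylow $q$-subgroup $S\ne1$. In both cases $M=SK$, so $\oG=\Norm_{\oG}(S)K$ by (F2).

The kernel of $G\to\oG$ is a $q$-group, by Lemma~\ref{lem:rigid} for the pair $1\le Q$. So the preimage $Q_1$ of $S$ is a $q$-group. Let $\rho:\Omega\to\Omega_1:=X^2/Q_1$ be the projection. Let $\oG_1$ and $L$ be the groups induced on $\Omega_1$ by $\Norm_{\oG}(S)$ and $\Norm_K(S)$. Then $L$ is a $q'$-group and $|\oG_1|<|\oG|$, and the induction hypothesis applies to $Q_1\trianglelefteq\Norm_G(Q_1)$. By Lemma~\ref{lem:rigid}, both actions on $\Omega_1$ have a $q$-group as kernel. Therefore
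\begin{equation}\label{eq:count}
|\oG|_{q'}=|\oG_1|_{q'}\,|K|_{q'}\,/\,|L|.
\end{equation}

\medskip\noindent\emph{Claim.} Let $\mu\in K$, and suppose that the map $\rho\mu$ is supported by $J$, with $|J|\le w$. Then $f(\rho\mu)\in\rho^\tau K^*$ for every $f\in C_J$.

\medskip
Call $\xi\in\rho K$ \emph{good} if it has a support $I$ of size at most $m/8$ and $f(\xi)\in\rho^\tau K^*$ for some $f\in C_I$. By (T1), this does not depend on $I$ or $f$. The map $\rho$ is good.

Suppose that $\xi$ and $\xi'\in\xi P$ have such supports $I$ and $I'$. The elements $\pi\in P$ with $\xi'=\xi\pi$ form a coset of a subgroup of $P$, so one of them is supported by $I\cup I'$, by (F1). By Lemma~\ref{lem:coprime}, if $\xi$ is good then so is $\xi'$. This proves the claim when $K=P$.

Now let $K=M$. Call an orbit $\xi P$ \emph{small} if it has a support of size at most $\sqrt m$. By (F1) it then has a member with that support, and we call the orbit good if that member is good. If two small orbits differ by right multiplication by an element of a piece, and one is good, then so is the other, by the definition of $K^*$. It therefore suffices to link $\rho P$ to $\rho\mu P$ by such steps through small orbits.

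The stabiliser of $\rho$ in $M$ is a $q$-group containing $S$, hence is $S$. So the orbits correspond, $N$-equivariantly, to the right cosets of $SP/P=\prod_TS_T$ in $M/P=\prod_TT$. We must pass from $(S_T)_T$ to $(S_T\mu_T)_T$, where the $\mu_T$ are the components of $\mu P$.

We change one $N$-orbit of factors at a time. Between these stages, the current coset is supported by $J$. During a stage, add at most $w$ sites to $J$ to obtain a set $I$ such that $N_I$ normalises each factor in the orbit. We then change these factors one at a time, and between changes the coset is supported by $I$. A factor that is a piece takes one step.

Let $T=\Alt(\Delta)$ be large, and identify $\Delta$ with $[0,d)$ so that $S_T=W_d$. The group induced on $\Delta$ by $N_I$ is a $q$-group normalising $W_d$, so it lies in $W_d$. Thus $n\in N_I$ fixes $S_T\nu$ exactly when $\nu$ conjugates the action of $n$ into $W_d$. In particular $1$ and $\mu_T$ are $0$-stable, and Lemma~\ref{lem:sort} links them through $O(w\log m)$-stable permutations. Multiply each odd permutation in this sequence on the right by one fixed transposition, at the cost of $2w$ further sites. Neighbours now differ by an even permutation moving at most four points, which lies in a piece. All the cosets visited are small, and the claim follows.

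\medskip
Let $H$ be the group of permutations $h$ of $\Omega^\tau$ that preserve $\Tri^\tau$, normalise $K^*$, and satisfy $\rho^\tau h=\sigma\rho^\tau$ for some $\sigma\in\oG_1^\tau$. By Lemma~\ref{lem:rigid} and the induction hypothesis, $|H|_{q'}$ divides $|\oG_1|$. Note that $K^*$ and $\oG^\tau$ preserve $\Tri^\tau$, by (T2).

Consider a generator $f(s)$ of $\oG^\tau$, with $f\in C_J$ and $|J|\le w$. The elements of $\Norm_{\oG}(S)\cap sK$ induce on $\Omega_1$ an $N_J$-invariant coset of $L$. By (F1), this coset contains an element $\sigma$ supported by $J$. Then $\sigma^{-1}\rho s\in\rho K$ is supported by $J$, and the claim gives $\mu'\in K^*$ with
\[
\rho^\tau f(s)=f(\sigma)\,\rho^\tau\mu'.
\]
By Lemma~\ref{lem:simple}, $f(s)\mu'^{-1}\in H$. Hence $\oG^\tau\le HK^*$.

Similarly, consider a generator $f(\sigma)$ of $L^\tau$. The claim, applied to $\sigma\rho\in\rho K$, shows that $f(\sigma)$ is induced by an element of $H\cap K^*$. So $|L^\tau|=|L|$ divides $|H\cap K^*|$. As $|K^*|$ divides $|K|$, the $q'$-part of $|HK^*|=|H||K^*|/|H\cap K^*|$ divides the right-hand side of~\eqref{eq:count}.
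\end{proof}

\section{The undefinability of the order of accessible subgroups}\label{sec:graphs}

We construct graphs whose difference can be expressed both as a twist over $\F_3$ and as a twist over $\F_5$. By Theorem~\ref{thm:twist}, the orders of corresponding groups will then differ by a factor that is both a power of $3$ and a power of $5$.

\subsection{A linear system that records a sign}

Let $D$ be a non-empty set of even size, and let $q\in\{3,5\}$. Put
\[
\Lambda_q:=\F_q[\xi_d:d\in D]/(\xi_d^{\,q-1}:d\in D),\qquad t:=\sum_{d\in D}\xi_d .
\]
The group $\Sym(D)$ permutes the monomial basis of $\Lambda_q$ and fixes $t$. For $q=3$, the next lemma is the computation in~\cite{Gk}; the proof below works for every odd prime.

\begin{lemma}\label{lem:sign}
There is a non-zero $\beta_q\in\Lambda_q/t\Lambda_q$ with $h\beta_q=\sgn(h)\beta_q$ for all $h\in\Sym(D)$.
\end{lemma}
\begin{proof}
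As $t^q=0$, we regard $\Lambda_q$ as a module over $\F_q[t]/(t^q)$. First suppose that there are two variables $\xi,\eta$, and let $\beta=\sum_{j=0}^{q-2}(-1)^j\xi^{q-2-j}\eta^j$. Then $t\beta=0$, and exchanging the variables negates $\beta$. The image of $\beta$ in $\Lambda_q/t\Lambda_q\simeq\F_q[\xi]/(\xi^{q-1})$ is $(q-1)\xi^{q-2}\ne0$. So $\beta$ spans a Jordan block of size $1$, and there are $q-1$ blocks in all. The other $q-2$ blocks have total dimension $q(q-2)$, so each has size $q$. Thus $\Lambda_q$ is the direct sum of $\F_q\beta$ and a free module.

In general, split $D$ into pairs and let $\beta_q$ be the product of the corresponding elements $\beta$. With $t$ acting as $t\otimes1+1\otimes t$, the tensor product of a free module with any module is free. So $\Lambda_q$ is again the direct sum of $\F_q\beta_q$ and a free module. Hence $\ker(t^{q-1})/t\Lambda_q$ is one-dimensional and spanned by the class of $\beta_q$. The group $\Sym(D)$ acts on it by a character which is $-1$ on a transposition.
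\end{proof}

For each site $i\in[m]$, take unknowns $y_i,z_{i,0},\dots,z_{i,m}$ in $\Lambda_q$, and abbreviate $x_{ij}:=z_{i,j}-z_{i,j-1}$. Consider the system
\begin{align}
z_{i,m}-z_{i,0}-x_{ii}+t\,y_i&=c_i &&(i\in[m]),\label{eq:vertex}\\
x_{ij}+x_{ji}&=c_{ij} &&(i<j),\label{eq:edge}
\end{align}
which we write $\partial f=c$. The left-hand side of~\eqref{eq:vertex} equals $\sum_{j\ne i}x_{ij}+ty_i$; the unknowns $z_{i,j}$ only serve to keep the equations short. An equation is \emph{within} $I$ if its indices lie in $I$. The \emph{charge} of $c$ is
\[
\ch(c):=\sum_ic_i-\sum_{i<j}c_{ij}\ \in\ \Lambda_q/t\Lambda_q,
\]
so that $\ch(\partial f)=0$ for all $f$.

\begin{lemma}\label{lem:extend}
Let $I\subsetneq[m]$ and $a\notin I$. Suppose that values of the unknowns at the sites of $I$ satisfy the equations within $I$. They extend to an assignment satisfying every equation except possibly~\eqref{eq:vertex} at $a$. If $\ch(c)=0$, they extend to a solution.
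\end{lemma}
\begin{proof}
At a site $j\notin I$, the values $x_{jl}$ can be chosen freely. First satisfy all equations~\eqref{eq:edge}, except those joining $a$ to a site $j\notin I\cup\{a\}$. For each such $j$, put $y_j=0$, choose $x_{ja}$ to satisfy~\eqref{eq:vertex} at $j$, and choose $x_{aj}$ to satisfy~\eqref{eq:edge}. The remaining error at $a$ is $\ch(c)$ modulo $t\Lambda_q$. If this is zero, it can be corrected using $y_a$.
\end{proof}

\subsection{The graphs}

Take one such system for each $q\in\{3,5\}$, over the same $D$ and the same sites, with right-hand sides $c=(c^3,c^5)$. Expand them in the monomial basis into scalar unknowns and scalar equations. We first form a labelled directed graph, independent of $c$, on the following vertices:
\begin{itemize}
\item the elements of $D$, and a vertex $*$;
\item $(v,\alpha)$, for each scalar unknown $v$ over $\F_q$ and each $\alpha\in\F_q$;
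\item $(e,u)$, for each scalar equation $e$ and each assignment $u$ to the unknowns occurring in it.
\end{itemize}
There is one colour for $D$, one for $*$, and one for each unknown and each equation over $\Lambda_q$. There are arcs $(v,\alpha)\to(v,\alpha+1)$ and $(e,u)\to(v,u(v))$. There are also arcs $(v,\alpha)\to d$ for all $d\in D$, labelled by the exponent of $\xi_d$ in the monomial of $v$.

Replace each arc by an undirected path through two new vertices. Their colours record their position on the path, the label, and the colours of the two ends. Finally, join $*$ to $(e,u)$ whenever $u$ satisfies $e$ with right-hand side $c$. This defines a connected coloured graph $\fA_c$. For fixed $D$, its colour classes have bounded size and it has $\Theta(m^2)$ vertices.

A \emph{shift} is an assignment $f$ to all unknowns of both systems. It acts on the vertices by adding $f(v)$ to each value of $v$. The group $\mathbb G$ generated by the shifts and $\Sym(D)$ acts on right-hand sides by $(f,h)c=hc+\partial f$, and each $\gamma\in\mathbb G$ is an isomorphism $\fA_c\to\fA_{\gamma c}$.

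Every isomorphism $\fA_c\to\fA_{c'}$ has this form. Indeed, it induces some $h\in\Sym(D)$, and the labels force it to map the vertices over $v$ to those over $hv$. The directed cycles force it to act there by a translation. The images of the remaining vertices are then determined, and the edges at $*$ give $\gamma c=c'$.

Call $c$ \emph{admissible} if $\ch(c^q)=\varepsilon_q\beta_q$ with $\varepsilon_q=\pm1$ for both primes. By Lemmas~\ref{lem:sign} and~\ref{lem:extend}, the product $\varepsilon_3\varepsilon_5$ determines the isomorphism type of $\fA_c$, and the two types are distinct. Moreover, $|\Aut(\fA_c)|=|\ker\partial|\cdot|D|!/2$ for every admissible $c$, where $\ker\partial$ is taken over both systems.

Fix admissible $c^+$ and $c^-$ with $\varepsilon_3\varepsilon_5=1$ and $-1$ respectively. Put $\fB_c:=\fA_c\sqcup\fA_{c^+}$, with the same colours on both summands, and let $\mathbb G$ act trivially on the second summand. Then $\fB^\pm:=\fB_{c^\pm}$ satisfy the last two items of Theorem~\ref{thm:main}.

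\subsection{Indistinguishability}

Fix $k$, take $|D|>80^k$, and let $m$ be sufficiently large. Each vertex of the first summand is built from unknowns at no more than two sites, which we call its sites. Vertices of the second summand and numerical elements have no sites. Let $I(\vec a)$ be the set of sites of a tuple $\vec a$. It is preserved by $\mathbb G$, and a shift vanishing at these sites fixes $\vec a$.

For admissible $c,c'$ and tuples of length at most $k$, write $(c,\vec a)\approx(c',\vec b)$ if some $\gamma\in\mathbb G$ maps $\vec a$ to $\vec b$ and is such that $\gamma c$ and $c'$ agree within $I(\vec a)$. This relation passes to subtuples.

\begin{lemma}\label{lem:onesided}
If $(c,\vec a)\approx(c',\vec b)$ and $p\in\{3,5\}$, then the witness $\gamma$ can be chosen so that $\gamma c$ and $c'$ agree on the whole system over $\F_p$.
\end{lemma}
\begin{proof}
For each vertex there is a colouring of $D$ with at most $80$ colours such that every permutation preserving the colouring fixes the vertex. For $(v,\alpha)$, colour $d$ by the exponent of $\xi_d$, using at most $4$ colours. For $(e,u)$, where $e$ has monomial $\omega$, record also the value given by $u$ to the coordinate $\omega/\xi_d$ of $y_i$, if it occurs. This uses at most $20$ colours. An element of $D$ needs $2$ colours, and for a vertex on a path we combine the colourings of the two ends. Hence every tuple of length at most $k$ is fixed by some transposition of $D$.

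Let $I=I(\vec a)$. By Lemma~\ref{lem:extend}, some shift $g$ makes $gc$ zero within $I$. Take a transposition $h$ fixing $g\vec a$. Then $g^{-1}hg$ fixes $\vec a$, leaves $c$ unchanged within $I$, and negates both charges. Replacing $\gamma$ by $\gamma g^{-1}hg$ if necessary, we may assume that $\gamma c$ and $c'$ have the same charge over $\F_p$. By Lemma~\ref{lem:extend}, a further shift vanishing at the sites of $I$ makes them equal over $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On structures of a given size, the fixed points in $\psi$ can be unfolded into their stages. This gives a formula without fixed points in which each subformula has at most $k$ variables that are free or bound by its outermost operator. Here $k$ depends only on $\psi$. We construct the graphs for this $k$, and show by induction that each subformula or term takes the same value on $(\fB_c,\vec a)$ and $(\fB_{c'},\vec b)$ whenever $(c,\vec a)\approx(c',\vec b)$. Tuples without vertices then give $\psi(\fB^+)=\psi(\fB^-)$.

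As the witness $\gamma$ is an isomorphism $\fB_c\to\fB_{\gamma c}$, we may assume in each step that $\vec a=\vec b$ and that $c,c'$ agree within $I_0:=I(\vec a)$. Atomic formulae, Boolean connectives and numerical quantifiers are immediate.

For domain quantifiers and counting, use Lemma~\ref{lem:extend} to choose, for each set $J$ of at most two sites, a shift $f_J$ that vanishes at $I_0$ and satisfies $\partial f_J=c'-c$ within $I_0\cup J$. The map $x\mapsto f_{I(x)}x$ is a bijection of the vertex set, and $(c,\vec ax)\approx(c',\vec a\,f_{I(x)}x)$ for all $x$. So the induction hypothesis applies.

It remains to consider $\ord$, applied to $\varphi(\vec p,\vec s,\vec t)$ with parameters $\vec a$. Let $X$ be the set of tuples of the type of $\vec s$, and let $G,G'\le\Sym(X)$ be the groups generated on the two sides. Fix $q\in\{3,5\}$. By Lemma~\ref{lem:onesided}, we may also assume that $c$ and $c'$ agree over the other prime.

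We define a twist on the sites outside $I_0$. Let $N$ consist of the shifts over $\F_q$ that satisfy $\partial f=0$ and vanish at $I_0$, and let $N_I$ consist of those that also vanish at $I$. Let $C_I$ consist of the assignments over $\F_q$ at the sites of $I_0\cup I$ that vanish at $I_0$ and satisfy $\partial f=c'-c$ within $I_0\cup I$. By Lemma~\ref{lem:extend}, $C_I$ is non-empty and $N$ acts transitively on it whenever $I_0\cup I\ne[m]$. The point stabiliser is $N_I$.

The group $N$ consists of automorphisms of $(\fB_c,\vec a)$, so $G$ is $N$-invariant. Each $x\in X$ is supported by $I(x)\setminus I_0$, which has at most $2k$ elements, and $|X|=O(m^{2k})$. Thus Theorem~\ref{thm:twist} applies with $\kappa=3k$. Using these supports to construct $X^\tau$, the map $[f,x]\mapsto fx$ identifies $X^\tau$ with $X$.

Let $\vec r$ be a value of $\vec p$, put $J=I(\vec r)\setminus I_0$, and let $f\in C_J$. The relation $\varphi(\fB_c,\vec a,\vec r)$ is supported by $J$. If $f'$ extends $f$ to the sites of $x,y\in X$, then $(c,\vec a\,\vec r\,x\,y)\approx(c',\vec a\,f'(\vec r\,x\,y))$. By the induction hypothesis,
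\[
f\big(\varphi(\fB_c,\vec a,\vec r)\big)=\varphi(\fB_{c'},\vec a,f\vec r).
\]
By (T2), one of these two relations on $X$ is the graph of a permutation exactly when the other is. Every value of $\vec p$ has the form $f\vec r$, so $G'\le G^\tau$. Hence $|G'|_{q'}$ divides $|G|$, and by symmetry $|G|_{q'}=|G'|_{q'}$. Since this holds for both $q=3$ and $q=5$, we have $|G|=|G'|$. This completes the induction.

Finally, let $\mathcal K$ be the class of coloured graphs with $|A_i|!\le|A|$ for every colour class $A_i$. Starting from $\prod_i\Sym(A_i)$, require the edges between each pair of colour classes to be preserved, one pair at a time. This is Babai's chain of subgroups~\cite{Babai}. It ends in $\Aut(\fA)$, and on $\mathcal K$ its length and its indices are at most $|A|^2$. So the query ``$\fA\in\mathcal K$, and some automorphism moves a vertex out of its connected component'' is in $\P$. For large $m$, it holds on $\fB^+$ and fails on $\fB^-$. No sentence of $\FP+\ord$ defines it.
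\end{proof}

The class $\mathcal K$ satisfies the hypotheses of~\cite[Theorem 5.9]{Dahan26}, with $\Gamma_i=\Sym(A_i)$, except that the generators of $\Gamma_i$ (the transpositions) are not ordered. Membership in the groups of Babai's chain is $\FPC$-definable, so we obtain the following.

\begin{corollary}
On $\mathcal K$, $\FPC$ defines a generating set for $\prod_i\Sym(A_i)$ and witnesses the accessibility of $\Aut(\fA)$ from it, but $\FP+\ord$ does not define $|\Aut(\fA)|$.
\end{corollary}

\subsection{Bounded colour classes}

Zhuk~\cite[Theorem 1.4]{Zhuk} proved that, for a finite template $\mathbb A$ with a Maltsev polymorphism, the following algorithm solves the constraint satisfaction problem. Repeatedly delete a value $a$ from the domain of a variable $x$ if, for some prime $p\le|\mathbb A|$, level $\lfloor|\mathbb A|/2\rfloor$ of the affine relaxation modulo $p$ has no solution with $x=a$. Accept if no domain becomes empty. We use this result only for the positive half of the next corollary.

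\begin{corollary}\label{cor:threshold}
Let $g$ be non-decreasing. Then $\FP+\ord$ captures $\P$ on the coloured graphs $\fA$ with colour classes of size at most $g(|A|)$ if and only if $g$ is bounded.
\end{corollary}
\begin{proof}
If $g$ is unbounded, the class contains $\fB^+$ and $\fB^-$ for all large $m$, and the query above is not definable on it.

Suppose that $g\le b$. Take one variable for each colour class $A_i$, ranging over its enumerations. Requiring the subgraph on $A_i\cup A_j$ to be mapped to a given numbered graph is a constraint on these variables. Up to renaming the values of each variable, it is empty or a coset in $\Sym([b])$ or $\Sym([b])^2$. Cosets have the Maltsev polymorphism $xy^{-1}z$. Zhuk's algorithm is invariant under such renamings, and it is a fixed-point iteration of definable linear systems over finitely many prime fields. So $\FP+\rk$ decides whether a definable family of these constraints is satisfiable.

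We now follow the usual canonisation scheme (see~\cite{AGGP}). Go through the pairs $i\le j$ in order, and add the constraint for the least numbered graph that keeps the family satisfiable. This defines an ordered copy of $\fA$ in $\FP+\rk$, hence in $\FP+\ord$~\cite{Dahan25}. The Immerman--Vardi theorem concludes the proof.
\end{proof}

\section{Conclusion}

With ordered generators, $\FPC$ defines accessible subgroups and groups of automorphisms, with no assumption on size or commutativity. Without them, $\FP+\ord$ cannot define the order of an accessible subgroup, and it does not capture $\P$.

One question of~\cite{Dahan26} remains open: whether $\FP+\ord$ decides isomorphism of polynomially bounded colour-class graphs with \emph{ordered} generators. Such graphs have abelian automorphism groups, and ours do not. It would also be interesting to study an operator that returns the order of a pointwise stabiliser in a generated group. This is still computable in polynomial time, and it gives direct access to subgroups such as those in Babai's chain.

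\appendix
\section{Proofs of Section~\ref{sec:twist}}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The groups $Q_1$ and $N$ generate a $q$-group acting on $X$. On each of its orbits, take a chain of subgroups from the whole group down to a point stabiliser, each normal of index $q$ in the previous one. Pad these chains to a common length $h$ by repetition. They give invariant equivalence relations $E_0\supseteq\dots\supseteq E_h$ on $X$, where $E_0$ is the orbit partition and $E_h$ is equality. They also give invariant permutations $\Sigma_j$ of $X/E_j$, for $j\ge1$, whose cycles have length $1$ or $q$ and are the fibres of $X/E_j\to X/E_{j-1}$. We view $\Sigma_j$ as a binary relation on $X$.

For $R\in\Omega$, put $R_{ij}:=E_i\circ R\circ E_j$. This is a $Q$-orbit on $X/E_i\times X/E_j$, viewed as a relation on $X$. The following statements hold.
\begin{enumerate}
\item $\Omega$ is a partition of $X^2$, and $R\circ R'$ is the union of those $R''$ with $(R,R',R'')\in\Tri$.
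\item Each of $E_j$, $\Sigma_j$ and $R_{00}$ is a union of classes forming a union of fibres of $\rho$.
\item If $R'_{i,j+1}\subseteq R_{ij}$, then $R'_{i,j+1}=R_{i,j+1}\circ\Sigma_{j+1}^l$ for some $l<q$. The symmetric statement holds for the first index.
\item $\Sigma_j^q=E_j$, each $E_j$ is an equivalence relation, $E_{j+1}\subseteq E_j$, and $E_h$ is equality.
\end{enumerate}
For (3), both orbits project onto $R_{ij}$. They therefore contain pairs with the same first entry whose second entries lie in one cycle of $\Sigma_{j+1}$, and $\Sigma_{j+1}$ commutes with $Q$.

These are first-order statements about $N$-invariant relations of arity at most $3$, including the membership relation between $\Omega$ and $X^2$, the relations $R\mapsto R_{ij}$, and the powers of $\Sigma_j$. By (T2), they also hold after the transfer. The rest of the argument uses only these statements, so it applies on either side.

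Let $\alpha$ have order prime to $q$, and suppose that it preserves $\Tri$ and each fibre of $\rho$. By (1), it acts on unions of classes and respects composition. By (2), it fixes every $E_j$, $\Sigma_j$ and $R_{00}$. Suppose that it fixes $R_{ij}$. By (3), it maps $R_{i,j+1}$ to $R_{i,j+1}\circ\Sigma_{j+1}^l$ for some $l$. By (4), $\alpha^q$ fixes $R_{i,j+1}$, and hence so does $\alpha$. The same argument increases the first index. So $\alpha$ fixes $R_{hh}=R$ for every $R$, and $\alpha=1$. By Cauchy's theorem, the group is a $q$-group.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
For a block $B$, let $W_B$ be the translated copy of $W_{|B|}$ acting on $B$. It is contained in $W_d$, and it is the group induced on $B$ by the stabiliser of $B$ in $W_d$. Say that an $N_I$-orbit $O$ is \emph{placed} by a bijection $\lambda$ if $\lambda(O)$ is a block $B$ and $\lambda$ conjugates the action on $O$ into $W_B$. If all but at most two orbits are placed, then $\lambda$ is $2w$-stable, because $w$ additional sites suffice to fix an orbit pointwise.

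First suppose that $\lambda$ and $\lambda'$ both place every orbit. We move the orbits to their positions under $\lambda'$, in order of decreasing size. Let $O$ be the next orbit, with current block $B$ and target block $B'$. Suppose that $B\ne B'$. The orbits already treated avoid $B'$, so $B'$ is a union of blocks of orbits $O'$ no larger than $O$. For each such $O'$ in turn, exchange its points with the points at the corresponding positions of $B$. Afterwards $O'$ is again placed. Once $O$ occupies $B'$, permute it so as to agree with $\lambda'$. At every step at most two orbits are not placed, so all the bijections visited are $2w$-stable.

It remains to link a $0$-stable $\lambda$ to a bijection that places every orbit. We argue by induction on $e$; for $e=0$, every orbit is already placed. Transport the action of $N_I$ to $[0,d)$ by $\lambda$. The maximal blocks are invariant. In an invariant block of size greater than $1$, the $q$ maximal sub-blocks are either all invariant or permuted cyclically. So the minimal invariant blocks partition $[0,d)$, and we treat them one at a time.

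Let $B$ be such a block with $|B|>1$, and put $\Delta'=\lambda^{-1}(B)$. By listing the orbits in order of decreasing size and applying Sylow's theorem on each, we obtain a bijection $\Delta'\to B$ that places all of them. Choose $J$ with $|J|\le w$ such that $N_{I\cup J}$ fixes a point of $\Delta'$. This group stabilises each maximal sub-block of $B$, whereas $N_I$ permutes them cyclically. Its orbits on $\Delta'$ therefore have size at most $q^{e-1}$.

The current bijection and the new bijection $\Delta'\to B$ are both $0$-stable with respect to $I\cup J$. By induction, they are linked through bijections that are $(e+1)w$-stable with respect to $I\cup J$. Meanwhile, on each other minimal invariant block $B'$, the action of $N_I$ stays inside $W_{B'}$. So the bijections of $\Delta$ visited are $(e+2)w$-stable with respect to $I$.
\end{proof}

\end{document}
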